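\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}

\newcommand{\proj}{\mathbf P}
\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hodge}{\mathbb{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mbar}[1]{{\overline{M}}_{#1}}
\newcommand{\adm}{\overline{\mathcal{H}}}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\title{Logarithmic Hodge series and the zero section of the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}

\subsection{Overview}
Let $\mbar{g,1}$ be the moduli stack of stable $1$-pointed curves of
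genus $g\geq 1$ over $\com$. Denote by $\psi$ the cotangent line class,
by $\hodge$ the Hodge bundle, and by $\lambda_i$ the Chern classes of
$\hodge$. Faber and Pandharipande [FP3] determined all the integrals
$$\int_{\mbar{g,1}} \psi^{g-1-i}\lambda_i\,\lambda_g\lambda_{g-1}$$
by assembling them into logarithmic series. Their proof goes through
Gromov-Witten theory. The purpose of this paper is to give a short proof
within the classical theory of curves and Jacobians.

The integrands in [FP3] are Chern classes of the cohomology of $\oh(kp)$,
where $p$ is the marked point. They can be read off from the Abel-Jacobi
map $(p_1,\ldots,p_k)\mapsto \sum (p_i-p)$. We allow the points $p_i$ to
carry arbitrary weights. The triviality of the Poincar\'e bundle over
the zero section of the Jacobian then gives a recursion in the number of
points, and the Leibniz rule solves it. One constant remains in each
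genus. It is found on the hyperelliptic locus.

\subsection{The evaluation}
\label{eval}
All Chow groups are taken with $\Q$-coefficients. We recall from [F] why
the integrals above depend only on nonsingular curves. Let
$c(t)=\sum \lambda_it^i$. Mumford's relation $c(t)c(-t)=1$ [Mu, \S5]
gives $\lambda_g^2=0$ and
$$\sum_{j\geq 1}(-1)^{j-1}j!\,\ch_j(\hodge)\,t^{j-1}
=\frac{c'(t)}{c(t)}=c'(t)\,c(-t).$$
Hence $\ch_j(\hodge)=0$ for $j\geq 2g$, and
\begin{equation}
\label{top}
\lambda_g\lambda_{g-1}=(-1)^{g-1}(2g-1)!\,\ch_{2g-1}(\hodge).
\end{equation}
Under each gluing map to the boundary of $\mbar{g,1}$, the bundle
$\hodge$ pulls back in $K$-theory to a sum of trivial bundles and Hodge
bundles of genus less than $g$. So the class (\ref{top}) vanishes on the
boundary, and there is a well-defined linear map
$$\epsilon: A^{g-1}(M_{g,1})\rarr \Q,\qquad
\epsilon(\gamma)=\int_{\mbar{g,1}}\overline{\gamma}\cdot
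\lambda_g\lambda_{g-1},$$
where $\overline{\gamma}$ is any extension of $\gamma$.

\subsection{Results}
For positive integers $g$ and $k$, write
$$w_k=\left\{\frac{c(\hodge^*)}{\prod_{i=1}^k(1-i\psi)}\right\}_{g-1}
\in A^{g-1}(M_{g,1}),$$
where the braces select the part of codimension $g-1$. In the notation
of [FP3],
$$I(g,k)=\epsilon(w_k),\qquad
G_k(t)=\sum_{g\geq 1}I(g,k)\,t^{2g+k-1}.$$
The main result of that paper, its Theorem 2, is the following.

\begin{tm}[Faber-Pandharipande]
\label{main}
For every $k\geq 1$,
$$\frac{d^{k-1}G_k}{dt^{k-1}}=\sum_{j=1}^k(-1)^{k-j}\,
\frac{j^{k-1}}{k}\binom{k}{j}\log\Big(\frac{jt/2}{\sin(jt/2)}\Big).$$
\end{tm}

Let $[x^r]$ denote the coefficient of $x^r$, and let the Bernoulli
numbers be given by $x/(e^x-1)=\sum B_rx^r/r!$. In view of the expansions
$$\log\Big(\frac{t/2}{\sin(t/2)}\Big)=
\sum_{g\geq1}\frac{|B_{2g}|}{2g}\frac{t^{2g}}{(2g)!},\qquad
(e^x-1)^k=\sum_{j=0}^k(-1)^{k-j}\binom kj e^{jx},$$
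Theorem \ref{main} says exactly that, for all $g,k\geq 1$,
\begin{equation}
\label{closed}
I(g,k)=\frac{|B_{2g}|}{2g}\cdot\frac1k\,[x^{2g+k-1}]\,(e^x-1)^k.
\end{equation}
We obtain the dependence on $k$ directly in the Chow ring, before any
integration.

\begin{tm}
\label{chow}
For all $g,k\geq 1$, the following relation holds in $A^{g-1}(M_{g,1})$:
$$w_k=\Big(\frac{(2g)!}{k}\,[x^{2g+k-1}]\,(e^x-1)^k\Big)\cdot w_1.$$
\end{tm}

Theorem \ref{chow} is proven in Section 1, and Theorem \ref{main} is
deduced in Section 2. The other two theorems of [FP3], numbered 1 and 3
there, follow in a few lines each in Section 3.

\begin{cor}
\label{kappa}
For $g\geq 2$,
$$\int_{\mbar{g}}\kappa_{g-2}\lambda_g\lambda_{g-1}
=\frac{1}{2^{2g-1}(2g-1)!!}\,\frac{|B_{2g}|}{2g}.$$
\end{cor}

\begin{cor}
\label{stirling}
Let $\mathfrak{S}^{(l)}_r=\frac{r!}{l!}\,[x^r](e^x-1)^l$ be the Stirling
numbers of the second kind. For all $g,k\geq1$,
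$$\int_{\mbar{g,1}}\frac{c(\hodge^*)}{1-k\psi}\,\lambda_g\lambda_{g-1}
=\frac{|B_{2g}|}{2g}\sum_{l=1}^k\frac{(k-1)!}{(k-l)!}\,\frac{l!}{k^l}\,
\frac{\mathfrak{S}^{(l)}_{2g-1+l}}{(2g-1+l)!}.$$
\end{cor}

\subsection{Earlier proofs}
The proof of Theorem \ref{main} in [FP3] applies virtual localization
[GrP] to stable maps to $\proj^1$, with insertions from the branch
morphism [FanP]. The resulting graph sum is evaluated with the linear
Hodge series of [FP1] and the $\lambda_g$ theorem of [FP2]. This gives a
triangular linear system, which is solved by Lagrange inversion and a
chain of binomial identities.

We know of no other proof for all $k$. The case $k=1$ was found earlier
in [P]. The case $k=2$ has a classical proof in [FP3, \S4] and a proof by
localization on admissible covers in [BCT]. Corollary \ref{kappa} is the
one-point case of Faber's socle formula, whose many proofs are listed in
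[BSS]; that formula does not contain the additional factor $\lambda_i$.
As a statement, Theorem \ref{chow} also follows from Theorem \ref{main}
and Looijenga's theorem [L]. What is new here is its proof.

We use none of these results. Apart from standard facts on Jacobians,
symmetric powers, and admissible double covers, we quote only Mumford's
formulas from [Mu] and the eigenspace decomposition of the Chow ring of
an abelian scheme [DM]. Each is stated where it is needed. The only
integral over a moduli space taken as known is
$\int_{\mbar{0,n}}\psi_1^{n-3}=1$.

\section{\bf{Theorem 2}}

\subsection{Context}
The proof rests on three lemmas, each of which has antecedents.
Lemma \ref{sym} is the relative form of the classical computation of the
Chern classes of Picard bundles [Ma], [ACGH, Ch.~VII]. Pull-backs of such
classes to the moduli of curves are studied in [PRZ].
Lemma \ref{one} is an observation of Looijenga [L, \S2].
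Lemma \ref{rec} is a relative of the formulas for a cotangent line class
on a double ramification cycle [I], [BSSZ], and of the join-cut recursion
of [GJV]. Those formulas come from degenerating maps to $\proj^1$, and
were applied to Faber's socle formula in [GJV] and [BS]. For the
comparison between double ramification cycles and the zero section, see
[CMW].

Our contribution is to use the divisor class $\xi_a$ below in place of
the cotangent line class. The classes $w_k$ then occur as single terms of
the recursion, so there is no linear system to invert, and the solution
of the recursion is a product.

\subsection{Abel-Jacobi classes}
Let $M\rarr M_{g,1}$ be a finite \'etale cover by a nonsingular
quasi-projective variety, obtained for example from level $3$ structures.
Pull-back to $M$ is injective on Chow groups, so it suffices to prove
Theorem \ref{chow} on $M$.

Let $\pi:C\rarr M$ be the universal curve, with section $p_0$. We write
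$\pi$ also for every base change of this family. Let $J\rarr M$ be the
relative Jacobian, with zero section $z:M\rarr J$ of class
$[z]\in A^g(J)$. Let $\PP$ be the Poincar\'e bundle on $J\times_MC$,
normalized to be trivial along $p_0$. Then $\PP$ is also trivial on
$z(M)\times_M C$.

Let $\rho:C^n\rarr M$ be the $n$-fold fiber power, with points
$(p_1,\ldots,p_n)$. The family $\pi:C^n\times_MC\rarr C^n$ has sections
$p_0,p_1,\ldots,p_n$. Denote their images by $S_0,S_1,\ldots,S_n$. For a
vector $a=(a_1,\ldots,a_n)$ of positive integers, put
$$a_0=-(a_1+\cdots+a_n),\qquad
L_a=\oh\Big(\sum_{i=0}^n a_iS_i\Big).$$
The line bundle $L_a$ has fiber degree $0$. It defines a proper morphism
$u_a:C^n\rarr J$ satisfying
\begin{equation}
\label{poinc}
(u_a\times 1)^*\PP\cong L_a\otimes\pi^*p_0^*L_a^{-1}.
\end{equation}
Define
$$Z_a=u_a^*[z]\in A^g(C^n),\qquad \xi_a=c_1(p_0^*L_a)\in A^1(C^n),$$
$$H(a_1,\ldots,a_n)=\rho_*\big(\xi_a^{n-1}\cdot Z_a\big)\in A^{g-1}(M).$$
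The class $H$ is symmetric in its arguments.

\begin{pr}
\label{product}
For all $n\geq 1$ and all positive integers $a_1,\ldots,a_n$,
$$H(a_1,\ldots,a_n)=(n-1)!\,(2g)!\,
\Big([x^{2g+n-1}]\prod_{i=1}^n(e^{a_ix}-1)\Big)\cdot w_1.$$
\end{pr}

Theorem \ref{chow} is the case $a=(1,\ldots,1)$ of Proposition
\ref{product}, by the next Lemma.

\subsection{Symmetric powers}
\begin{lm}
\label{sym}
If $a=(1,\ldots,1)$ has length $k$, then $H(a)=k!\,w_k$.
\end{lm}

\bpf
Represent $R\pi_*\PP(kp_0)$ by a map $V_0\rarr V_1$ of vector bundles on
$J$, compatibly with base change. By Riemann-Roch,
$\rk V_0-\rk V_1=k+1-g$. Let $q:\proj(V_0)\rarr J$ be the bundle of lines
in $V_0$, and let $\zeta=c_1(\oh(1))$.

The zero scheme of $\oh(-1)\rarr q^*V_1$ parametrizes line bundles of
degree $k$ with a fiberwise nonzero section up to scale, that is,
relative effective divisors of degree $k$. It is therefore the relative
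symmetric power $C^{(k)}$. Its codimension in $\proj(V_0)$ is
$g+\rk V_0-1-k=\rk V_1$, so its class is $c_{top}(q^*V_1\otimes\oh(1))$.
Since $q_*\zeta^{\rk V_0-1+i}=c_i(-V_0)$, we find
$$q_*\big(\zeta^{k-1}\cdot[C^{(k)}]\big)=c_{g-1}(V_1-V_0).$$

The universal divisor over $C^{(k)}$ is cut out by a section of
$\PP(kp_0)\otimes\pi^*\oh(1)$. Under the quotient map
$s:C^k\rarr C^{(k)}$, this divisor pulls back to $S_1+\cdots+S_k$, and
$q\circ s=u_a$. Comparison with (\ref{poinc}) gives $s^*\zeta=\xi_a$. As
$s$ has degree $k!$,
$$u_{a*}\,\xi_a^{k-1}=k!\,c_{g-1}(V_1-V_0).$$
By the projection formula and base change,
$$H(a)=z^*u_{a*}\,\xi_a^{k-1}=k!\,c_{g-1}\big(-R\pi_*\oh(kp_0)\big).$$
Finally, let $T$ be the tangent line at $p_0$. Filtering by the order of
the pole gives $R\pi_*\oh(kp_0)=\oh-\hodge^*+T+T^2+\cdots+T^k$ in
$K$-theory. Since $c_1(T)=-\psi$, the last Chern class is $w_k$.
\epf

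\subsection{One point}
\begin{lm}
\label{one}
For every positive integer $d$, $H(d)=d^{2g}\,w_1$.
\end{lm}

\bpf
Let $[d]:J\rarr J$ be multiplication by $d$. By [DM, Theorem 2.19], the
rational Chow ring of an abelian scheme over a nonsingular
quasi-projective base is a direct sum of subspaces, on each of which
$[d]^*$ acts as a power of $d$. In particular, $[d]^*$ is invertible. As
$[d]$ is finite and flat of degree $d^{2g}$, we have $[d]_*[d]^*=d^{2g}$,
and hence also $[d]^*[d]_*=d^{2g}$. From $[d]_*[z]=[z]$, we conclude
$[d]^*[z]=d^{2g}[z]$.

Since $u_d=[d]\circ u_1$, it follows that $H(d)=d^{2g}H(1)$. By Lemma
\ref{sym}, $H(1)=w_1$.
\epf

\subsection{The recursion}
For $1\leq i<j\leq n$, let $a^{ij}$ be the vector $a$ with the entries
$a_i$ and $a_j$ removed.

\begin{lm}
\label{rec}
For $n\geq 2$,
\begin{multline*}
(2g+n-1)\,H(a)=\\
\sum_{1\leq i<j\leq n}\Big((a_i+a_j)\,H(a_i+a_j,a^{ij})
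-a_i\,H(a_i,a^{ij})-a_j\,H(a_j,a^{ij})\Big).
\end{multline*}
\end{lm}

\bpf
Because $\PP$ is trivial over the zero section,
$c_1(\PP)\cdot\pi^*[z]=0$ on $J\times_MC$. By (\ref{poinc}), the
pull-back of this relation to $C^n\times_MC$ is
\begin{equation}
\label{trivial}
\pi^*(\xi_aZ_a)=\sum_{i=0}^n a_i\,S_i\cdot\pi^*Z_a.
\end{equation}
The divisor class $K=c_1(\omega_\pi)+S_0+\cdots+S_n$ has fiber degree
$2g+n-1$. By adjunction,
$$\pi_*(K\cdot S_i)=\sum_{j\neq i}D_{ij},$$
where $D_{ij}\subset C^n$ is the divisor $p_i=p_j$ and the indices run
from $0$ to $n$. Multiplying (\ref{trivial}) by $K$ and applying $\pi_*$
gives
\begin{equation}
\label{divisor}
(2g+n-1)\,\xi_aZ_a=\sum_{0\leq i<j\leq n}(a_i+a_j)\,D_{ij}\,Z_a.
\end{equation}

Over $D_{ij}\cong C^{n-1}$, the bundle $L_a$ restricts to $L_b$, where
$b$ is the following vector of length $n-1$. If $i\geq1$, the entries
$a_i$ and $a_j$ are replaced by their sum. If $i=0$, the entry $a_j$ is
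deleted. Hence $\xi_a$ and $Z_a$ restrict to $\xi_b$ and $Z_b$, and
$$\rho_*\big(\xi_a^{n-2}D_{ij}Z_a\big)=H(b).$$
Now multiply (\ref{divisor}) by $\xi_a^{n-2}$ and apply $\rho_*$. The
pairs with $i\geq1$ give the first terms in the Lemma. The pairs $(0,j)$
give the remaining terms, since
$a_0+a_j=-\sum_{i\neq 0,j}a_i$.
\epf

\subsection{Proof of Proposition 1}
We use induction on $n$. The case $n=1$ is Lemma \ref{one}. Let $n\geq2$,
and write $E_d=e^{dx}-1$ and $F=\prod_{i=1}^nE_{a_i}$. Differentiating
$E_cE_d=E_{c+d}-E_c-E_d$ with respect to $x$ gives
$$(E_cE_d)'=(c+d)E_{c+d}-cE_c-dE_d.$$
By the induction hypothesis, the right side of Lemma \ref{rec} is
therefore $(n-2)!\,(2g)!\,w_1$ times the coefficient of $x^{2g+n-2}$ in
$$\sum_{1\leq i<j\leq n}(E_{a_i}E_{a_j})'\prod_{l\neq i,j}E_{a_l}
=(n-1)\,F'.$$
This coefficient is $(n-1)(2g+n-1)\,[x^{2g+n-1}]F$. Division by $2g+n-1$
proves Proposition \ref{product}, and with it Theorem \ref{chow}.
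\epf

\section{\bf{Theorem 1}}

\subsection{Reduction}
Fix $g\geq 1$. Applying $\epsilon$ to Theorem \ref{chow} shows that the
left side of (\ref{closed}) equals the right side times a constant
independent of $k$. Since
$$\frac12\,[x^{2g+1}](e^x-1)^2=\frac{2^{2g}-1}{(2g+1)!}\neq0,$$
Theorem \ref{main} follows from the case $k=2$:

\begin{pr}
\label{hyp}
$\displaystyle I(g,2)=\frac{|B_{2g}|}{2g}\cdot\frac{2^{2g}-1}{(2g+1)!}$.
\end{pr}

The proof below is a condensed form of the hyperelliptic computation in
[FP3, \S4]. The idea is due to Faber and Pandharipande. We give the
argument in full.

\subsection{Mumford's formulas}
We need two results from [Mu].

First, let $W\subset M_{g,1}$ be the reduced substack of pointed curves
$(X,p)$ with $h^0(\oh_X(2p))=2$. For $g\geq2$, this is the locus of
hyperelliptic Weierstrass points, and its class is given by the Porteous
formula ([Mu, \S7], see also [FP1, \S3.2]):
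\begin{equation}
\label{weier}
[W]=w_2.
\end{equation}
For $g=1$, both sides of (\ref{weier}) equal $1$.

Second, let $m=2g-1$. On any moduli stack $\mbar{h,n}$, the
Grothendieck-Riemann-Roch formula gives ([Mu, \S5], see also
[FP1, \S1.1])
\begin{equation}
\label{grr}
\frac{(2g)!}{B_{2g}}\,\ch_m(\hodge)=\kappa_m-\sum_{i=1}^n\psi_i^m
+\nu_*\Big(\frac{\psi_+^m+\psi_-^m}{\psi_++\psi_-}\Big).
\end{equation}
Here $\kappa_m=\pi_*\big(c_1(\omega^{\log})^{m+1}\big)$, where
$\omega^{\log}$ is the relative dualizing sheaf twisted by the markings.
The map $\nu$ is the projection to $\mbar{h,n}$ of the locus of nodes in
the universal curve, and $\psi_\pm$ are the cotangent line classes of the
two branches.

\subsection{Proof of Proposition 2}
Let $\adm$ be the stack of admissible double covers $f:X\rarr Y$, where
$Y$ is a stable $(2g+2)$-pointed curve of genus $0$ and $f$ is branched
at the markings [HMu], [ACV]. It is nonsingular and proper of dimension
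$m$. The target map $\beta:\adm\rarr\mbar{0,2g+2}$ has degree $\frac12$
because of the covering involution.

Marking the ramification points on $X$ defines a map
$\adm\rarr\mbar{g,2g+2}$. If only the first marking is kept, $\adm$ maps
onto the closure of $W$ in $\mbar{g,1}$ with degree $(2g+1)!$, the number
of orderings of the other markings. By (\ref{top}) and (\ref{weier}),
\begin{equation}
\label{reduce}
(2g+1)!\,I(g,2)=\int_{\adm}\lambda_g\lambda_{g-1}
=\frac{|B_{2g}|}{2g}\int_{\adm}\frac{(2g)!}{B_{2g}}\,\ch_m(\hodge).
\end{equation}

Call a node of $Y$ {\em even} or {\em odd} according to the parity of the
number of markings on either side. On $\mbar{0,2g+2}$, the last term of
(\ref{grr}) splits accordingly as $\delta_{even}+\delta_{odd}$. The Hodge
bundle is zero in genus $0$, so (\ref{grr}) gives two expressions for a
single class:
$$\alpha=\kappa_m+\delta_{even}=\sum_{i=1}^{2g+2}\psi_i^m-\delta_{odd}.$$
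We now pull back (\ref{grr}) from $\mbar{g,2g+2}$ to $\adm$, and compare
each term for $X$ with the corresponding term for $Y$.
\begin{enumerate}
\item[(i)] Since $\omega_X^{\log}=f^*\omega_Y^{\log}$ and $f$ has degree
$2$, the term $\kappa_m$ is multiplied by $2$.
\item[(ii)] Over an even node, $f$ is \'etale. There are two nodes of
$X$, each with the same smoothing parameter and cotangent lines as the
node of $Y$. So $\delta_{even}$ is multiplied by $2$.
\item[(iii)] At a marking, the cotangent line of $Y$ is the square of the
cotangent line of $X$. So $\psi_i^m$ is multiplied by $2^{-m}$.
\item[(iv)] Over an odd node lies a single node $xy=s$ of $X$, and
$f(x,y)=(x^2,y^2)$. The node of $Y$ has smoothing parameter $s^2$. Thus
the divisor and the classes $\psi_\pm$ are all halved, and $\delta_{odd}$
is multiplied by $\frac12\cdot2^{-(m-1)}=2^{-m}$.
\end{enumerate}
Therefore, on $\adm$,
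\begin{equation}
\label{compare}
\frac{(2g)!}{B_{2g}}\,\ch_m(\hodge)=(2-2^{-m})\,\beta^*\alpha.
\end{equation}

It remains to integrate $\alpha=\kappa_m+\delta_{even}$. The class
$\kappa_m$ contributes $\int_{\mbar{0,2g+3}}\psi_1^{2g}=1$. An even
boundary divisor has the form $\mbar{0,2r+1}\times\mbar{0,2g-2r+3}$ with
$1\leq r\leq g$. On it, the only nonzero term of
$\sum_i(-1)^i\psi_+^i\psi_-^{2g-2-i}$ is the one with $i=2r-2$, which
contributes $1$. The even divisors correspond to the unordered partitions
of $2g+2$ markings into two nonempty sets of even size. There are
$2^{2g}-1$ of these, so $\int\alpha=2^{2g}$.

The integral of (\ref{compare}) over $\adm$ is thus
$\frac12\,(2-2^{1-2g})\,2^{2g}=2^{2g}-1$. Substitution in (\ref{reduce})
proves Proposition \ref{hyp}, and with it Theorem \ref{main}.
\epf

\section{\bf{Corollaries 1 and 2}}

\subsection{Proof of Corollary 1}
Both sides of (\ref{closed}) are polynomials in $k$ of degree at most
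$2g-2$. We compare the coefficients of $k^{2g-2}$. On the left, the
coefficient of $\psi^j$ in
$$\prod_{i=1}^k\frac1{1-i\psi}
=\exp\Big(\sum_{r\geq1}(1^r+\cdots+k^r)\frac{\psi^r}{r}\Big)$$
is a polynomial in $k$ with leading term $k^{2j}/(2^jj!)$. On the right,
$$[x^{2g+k-1}](e^x-1)^k=[x^{2g-1}]\Big(1+\frac x2+\cdots\Big)^k$$
is a polynomial divisible by $k$, with leading term
$(k/2)^{2g-1}/(2g-1)!$. Hence
$$\frac1{2^{g-1}(g-1)!}\int_{\mbar{g,1}}\psi^{g-1}\lambda_g\lambda_{g-1}
=\frac{|B_{2g}|}{2g}\cdot\frac1{2^{2g-1}(2g-1)!}.$$
The Corollary follows, since $\psi^{g-1}$ pushes forward to
$\kappa_{g-2}$ on $\mbar g$ and $(2g-1)!=2^{g-1}(g-1)!\,(2g-1)!!$.
\epf

\subsection{Proof of Corollary 2}
Let $R_l=\prod_{i=1}^l\frac{1-i/k}{1-i\psi}$. Then $R_0=1$, $R_k=0$, and
$$\frac{R_{l-1}-R_l}{1-k\psi}=\frac{(k-1)!}{(k-l)!}\,\frac{l}{k^l}\,
\prod_{i=1}^l\frac1{1-i\psi}\qquad(1\leq l\leq k).$$
Sum over $l$, multiply by $c(\hodge^*)\lambda_g\lambda_{g-1}$, and
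integrate:
$$\int_{\mbar{g,1}}\frac{c(\hodge^*)}{1-k\psi}\,\lambda_g\lambda_{g-1}
=\sum_{l=1}^k\frac{(k-1)!}{(k-l)!}\,\frac{l}{k^l}\,I(g,l).$$
Inserting (\ref{closed}) gives the Corollary.
\epf

\end{document}
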